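\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,listings,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PQ}{\textup{\textsc{PQ}}}
\newcommand{\PQT}{\textup{\textsc{PQ-TS}}}
\newcommand{\RD}{\textup{\textsc{Raindrops}}}
\newcommand{\Guess}{\textup{\textsc{Guess}}}
\newcommand{\ins}{\mathtt{ins}}
\newcommand{\ext}{\mathtt{ext}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\Order}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\polylog}{\mathrm{polylog}}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\renewcommand{\lstlistingname}{Algorithm}
\title{Short Proofs for the Streaming Complexity\\ of Checking Priority Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
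A checker for a priority queue reads a log of $N$ insertions and extractions, and
decides with little memory whether a correct queue could have produced it.

Fran\c{c}ois and Magniez~\cite{fm13} found that the direction of reading is decisive.
With $p$ passes from left to right, space $\Omega(\sqrt N/p)$ is necessary, even if
items carry timestamps. With one pass in each direction, polylogarithmic space is enough.

We give short, self-contained proofs of both theorems, with the same bounds. The lower
bound follows from a guessing game, analyzed by induction, and from one elementary
entropy estimate. The upper bound follows from running a procedure with three registers
on every dyadic interval. It covers repeated values, a case only sketched in~\cite{fm13}.
\end{abstract}

\section{Introduction}

Blum, Evans, Gemmell, Kannan and Naor~\cite{begkn94} asked how much trusted memory is
needed to check a data structure kept in untrusted memory. Chu, Kannan and
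McGregor~\cite{ckm07} took up the question for priority queues. When the verdict is due
only after the last operation, the task is to recognize the following language in a stream.

\begin{definition}[\PQ]
Let $w$ be a word of length $N$ over $\{\ins(a),\ext(a):0\le a\le U\}$. Let $Q_a(t)$ be
the number of letters $\ins(a)$ minus the number of letters $\ext(a)$ in $w[1,t]$, and let
$Q(t)=(Q_a(t))_{0\le a\le U}$. Then $w\in\PQ(U)$ if $Q(N)=0$ and every extraction
$w[t]=\ext(a)$ satisfies
\begin{equation}\label{eq:legal}
Q_a(t)\ge 0\qquad\text{and}\qquad Q_b(t)=0\ \text{ for all } b>a .
\end{equation}
\end{definition}

That is, the queue starts and ends empty, and each extraction removes an item that is
present and maximal. The checker of~\cite{ckm07} uses one pass and space
$\tilde\Order(\sqrt N)$, with the help of timestamps.

\begin{definition}[\PQT]
A word of $\PQT(U)$ is a word of $\PQ(U)$ with a timestamp on each letter. An insertion
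carries its own position. An extraction carries the position of an earlier insertion of
the same value, and no two extractions carry the same timestamp.
\end{definition}

Chakrabarti, Cormode, Kondapally and McGregor~\cite{cckm13} obtained the same space bound
without timestamps. They, and independently Jain and Nayak~\cite{jn14}, also proved an
information cost trade-off for Augmented Index. It implies that $p$ passes require space
$\Omega(\sqrt N/p)$ for $\PQ$, extending the one-pass bound of Magniez, Mathieu and
Nayak~\cite{mmn10}. That reduction does not survive the addition of timestamps, which are
the subject of the first main theorem of Fran\c{c}ois and Magniez.

\begin{theorem}[\cite{fm13}]\label{main1}
If a randomized streaming algorithm makes $p$ left-to-right passes and recognizes
$\PQT(3N/2)$ on inputs of even length $N$ with error at most $1/3$, then it uses space
$\Omega(\sqrt N/p)$.
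\end{theorem}

(The language has no word of odd length.) The argument of~\cite{fm13}, the only one we
know of, starts from a communication problem with $\Theta(\sqrt N)$ players. A direct sum
for two information costs brings it down to three players. These are analyzed, in the
manner of~\cite{jn14}, by average encoding, a chain of Hellinger distance estimates, and
cut-and-paste.

Our proof (Section~\ref{sec:lb}) keeps the hard instances and the distribution
of~\cite{fm13}, up to small changes, and needs none of those steps. We turn an algorithm
into a strategy that, given short advice, guesses $\Theta(\sqrt N)$ hidden bits. An
induction shows that without advice this succeeds with exponentially small probability, so
the advice cannot be short. This route also avoids a difficulty with private coins in the
three-player bound (Appendix~\ref{app}).

Several ingredients are classical. Running all passes side by side from guessed states is
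the usual simulation of layered branching programs~\cite{bssw98}. Bounding advice through
a direct product theorem appears for instance in~\cite{aar05}. One round of our game is
essentially the one-way Augmented Index problem~\cite{mnsw98,antv02}. Changing one
coordinate of a random positive instance is the method of the lower bounds for
disjointness~\cite{raz92,bjks04}.

The second main theorem of~\cite{fm13} says that a single reverse pass removes the obstacle.

\begin{theorem}[\cite{fm13}]\label{main2}
For every constant $c>0$, membership in $\PQ(U)$ of inputs of length $N$ can be decided
with one pass in each direction, space $\Order((\log N)(\log U+\log N))$, time
$\polylog(N,U)$ per letter, and one-sided error at most $N^{-c}$.
\end{theorem}

Our algorithm (Section~\ref{sec:algo}) takes dyadic blocks and polynomial hashcodes
from~\cite{mmn10,fm13}. Using extracted values as thresholds, with separate accounting for
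items equal to a threshold, comes from~\cite{cckm13,fm13}. The simplification is that our
blocks never interact: there is no stack, no merging, and no choice of which hashcode
receives a letter. One induction on the extracted value then replaces the case analysis
of~\cite{fm13}, whether or not values repeat.

\section{Preliminaries}

A streaming algorithm knows the input length $N$, reads the input one letter at a time in
each pass, and carries a memory state of $s$ bits from step to step. We call $s$ its
\emph{space}. Once all its coins are fixed, the next state is a function of the current
state, the letter, its position and the number of the pass, and the output is a function
of the last state. The error is \emph{one-sided} if words of the language are always accepted.

Logarithms are in base $2$. We write $\h$ for Shannon entropy, $\h_2$ for the binary
entropy function, and $Z_{<i}$ for $(Z_1,\dots,Z_{i-1})$, and similarly $Z_{\le i}$ and
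$Z_{>i}$. The following standard estimate is used twice.

\begin{fact}\label{fact:bias}
Let $V$ be uniform in $\{0,1\}^r$, and let $M\in\{0,1\}^\ell$ be a function of $V$. For a
given outcome, call the index $j$ \emph{biased} if
$\Pr(V[j]=1\mid M,V[1,j-1])\notin[\frac13,\frac23]$. Then the expected number of biased
indices is at most $13\ell$.
\end{fact}
\begin{proof}
By the chain rule, and since $\h_2(\frac13)<1-\frac1{13}$,
\[
r-\ell\le\h(V\mid M)=\sum_{j}\h(V[j]\mid M,V[1,j-1])
\le r-\frac1{13}\sum_j\Pr(j\text{ is biased}).\qedhere
\]
\end{proof}

\section{Lower bound for \PQT}\label{sec:lb}

We describe the hard instances and the game, and derive Theorem~\ref{main1} from two
lemmas. We then prove the lemmas.

\subsection{From streaming algorithms to a guessing game}

Let $N\ge4$ be even, and let $n=\Theta(\sqrt N)$ be the largest integer with
$2n(n+1)\le N$. An instance is specified by $x_i\in\{0,1\}^n$, $k_i\in\{1,\dots,n\}$ and
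$d_i\in\{0,1\}$, for $1\le i\le n$.

\begin{quote}
$\RD(N)$
\begin{itemize}
\item The \emph{body} consists of $n$ motifs. Motif $i$ has two parts.
\begin{itemize}
\item[(A)] Insert $a_{i,j}=3(ni-j)+2x_i[j]$, for $j=1,\dots,n$.
\item[(B)] Extract $a_{i,1},\dots,a_{i,k_i-1}$. Then insert and immediately extract a
\emph{probe}, of value $3(ni-k_i)+1$ if $d_i=1$, and $3n^2+i$ if $d_i=0$.
\end{itemize}
\item The \emph{tail} extracts the remaining items from largest to smallest. It then pads
the word to length $N$ with pairs $\ins(a)\,\ext(a)$, for $a=3n^2+n+1,\,3n^2+n+2,\dots$
\end{itemize}
\end{quote}

All inserted values are distinct and lie between $0$ and $2n^2+N/2\le 3N/2$. Every letter
gets its correct timestamp. The values $a_{i,j}$ decrease with $j$, are less than $3n^2$,
and exceed everything left by earlier motifs. So only the extraction of a probe can
violate~\eqref{eq:legal}, and it does so exactly when the probe is less than $a_{i,k_i}$.
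Hence
\begin{equation}\label{eq:valid}
\text{the instance is in }\PQT(3N/2)\iff\text{no $i$ has }x_i[k_i]=d_i=1 .
\end{equation}

We also record what each piece depends on, positions and timestamps included. Part~(A) of
motif $i$ is determined by $k_{<i}$ and $x_i$. Part~(B) is determined by $k_{\le i}$,
$x_i[1,k_i-1]$ and $d_i$. The tail does not depend on $d_1,\dots,d_n$.

Define a distribution $\mu_0$ on triples $Z=(X,K,D)$ as follows. Draw $X\in\{0,1\}^n$ and
$K\in\{1,\dots,n\}$ uniformly and independently. Let $D=0$ if $X[K]=1$, and let $D$ be a
fresh uniform bit otherwise. The object of the game is to recover the bits $X[K]$ of $m$
such triples.

\begin{quote}
$\Guess(m,\ell)$
\begin{itemize}
\item Input: independent triples $Z_i=(X_i,K_i,D_i)$ drawn from $\mu_0$, for $1\le i\le m$.
Let $Y_i=X_i[K_i]$.
\item Messages: in round $i$, a message $M_i\in\{0,1\}^\ell$ is computed from
$(W_{<i},X_i)$. The \emph{view} of that round is $W_i=(M_i,K_i,X_i[1,K_i-1],D_i)$.
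\item Guesses: for each $i$, a bit $G_i$ is computed from $(W_{\le i},Z_{>i})$.
\end{itemize}
\end{quote}

A \emph{strategy} is a choice of deterministic functions for the messages and the guesses.
It \emph{wins} if $G_i=Y_i$ for all $i$. Note that a guess may use the later triples in full.

\begin{lemma}\label{lem:game}
If $\ell\le n/100$, every strategy for $\Guess(m,\ell)$ wins with probability at most $(6/7)^m$.
\end{lemma}

On the other hand, an algorithm with little space yields a short list of strategies such
that, typically, one of them gets most bits right.

\begin{lemma}\label{lem:reduction}
Suppose that a $p$-pass algorithm with space $s$ decides the instances of $\RD(N)$ with
error at most $\eps$. Then there are strategies for $\Guess(n,ps)$, indexed by
$t\in\{0,1\}^{2ps}$ and with guesses $G_i^t$, and there is a function
$T\in\{0,1\}^{2ps}$ of $(Z_1,\dots,Z_n)$, such that
\[
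\sum_{i=1}^n\Pr(G_i^T\ne Y_i)\le 2\eps n+26ps .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main1}]
Taking the majority of a constant number of parallel copies, we may assume that
$\eps=1/100$. Suppose for a contradiction that $ps\le n/2600$. Apply
Lemma~\ref{lem:reduction}, and let $E=(G_i^T\oplus Y_i)_{1\le i\le n}$ be the pattern of
mistakes. Its expected weight is at most $0.03n$. By subadditivity of entropy and
concavity of $\h_2$,
\[
\h(T,E)\le 2ps+n\,\h_2(0.03)<0.2\,n .
\]
Now fix any pair $(t,e)$. Strategy $t$ with its guesses replaced by $G_i^t\oplus e_i$ is
again a strategy, and it wins whenever $(T,E)=(t,e)$. By Lemma~\ref{lem:game}, every value
of $(T,E)$ therefore has probability at most $(6/7)^n$. This gives
$\h(T,E)\ge n\log(7/6)>0.22\,n$, a contradiction.
\end{proof}

\subsection{Bounding the winning probability}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
Consider the first round, and apply Fact~\ref{fact:bias} to $X_1$ and $M_1$. The index
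$K_1$ is uniform and independent of $X_1$. So with probability at least
$1-13\ell/n\ge 6/7$,
\[
\Pr(Y_1=1\mid M_1,K_1,X_1[1,K_1-1])\in[\tfrac13,\tfrac23].
\]
In that case the outcomes $(Y_1,D_1)=(1,0)$ and $(Y_1,D_1)=(0,0)$ each have conditional
probability at least $1/6$, and they give the same view $W_1$. Thus every function of
$W_1$ differs from $Y_1$ with probability at least $1/7$. Equivalently,
$\beta(W_1)=\max_y\Pr(Y_1=y\mid W_1)$ satisfies $\Exp\beta(W_1)\le6/7$.

We now use induction on $m$, the case $m=0$ being trivial. Condition on a value of $W_1$.
Since $(W_1,Y_1)$ is a function of $Z_1$, the triples $Z_{>1}$ keep their distribution and
are independent of $Y_1$. Rounds $2,\dots,m$ form a strategy for $\Guess(m-1,\ell)$, which
wins on a set of values of $Z_{>1}$ of probability at most $(6/7)^{m-1}$. Each such value
fixes $G_1$, which is then correct with probability at most $\beta(W_1)$. Averaging over
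$W_1$ gives the bound $(6/7)^m$.
\end{proof}

\subsection{Constructing the strategies}

The idea is to guess $Y_i$ by testing whether the algorithm is sensitive to $D_i$. If
$Y_i=1$ it has to be, because $D_i$ decides the answer. If $Y_i=0$ it rarely is, because a
few memory states cannot record many random bits.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $w=uv$ be the instance given by $Z_1,\dots,Z_n$, with body $u$ and tail $v$. Let
$w^{i,b}=u^{i,b}v$ be the instance obtained by overwriting $D_i$ with the bit $b$.
By~\eqref{eq:valid}, $w$ is always in the language, whereas $w^{i,1}$ is not when $Y_i=1$.
Since $\Pr(Y_i=1)=1/2$, by averaging we can fix the coins of the algorithm so that
\begin{equation}\label{eq:coins}
\sum_{i=1}^n\Bigl(\Pr(w\text{ is rejected})
+2\Pr(Y_i=1\text{ and }w^{i,1}\text{ is accepted})\Bigr)\le2\eps n .
\end{equation}

\emph{The advice.} The \emph{summary} $S(w)\in\{0,1\}^{2ps}$ of an instance lists the
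memory states at the end of the body and at the end of the tail, in every pass. It
determines the output. Set $T=S(w)$.

Any string $t\in\{0,1\}^{2ps}$ prescribes a starting state for each pass: the initial state
for the first pass, and otherwise the state that $t$ lists for the end of the previous
pass. The \emph{$t$-run} executes the $p$ passes side by side from these states. Say that
$u$ \emph{fits} $t$ if the $t$-run on $u$ reaches the $p$ states that $t$ lists for the end
of the body. Say that $v$ \emph{fits} $t$ if reading $v$ from those listed states leads to
the ones listed for the end of the tail. By induction on the passes, $S(uv)=t$ if and only
if both $u$ and $v$ fit $t$.

Let $F_i=(X_1,K_1,\dots,X_n,K_n,D_{<i})$, and put
$\pi_i^t(b)=\Pr(u^{i,b}\text{ fits }t\mid F_i)$. This probability is over $D_{>i}$ only.
As $F_i$ determines $v$,
\begin{equation}\label{eq:factor}
\Pr(S(w^{i,b})=t\mid F_i)=
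\begin{cases}\pi_i^t(b)&\text{if $v$ fits $t$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\emph{Strategy $t$.} The message $M_i$ consists of the $p$ states of the $t$-run after
part~(A) of motif $i$. The guess is
\[
G_i^t=1\iff \pi_i^t(0)>2\,\pi_i^t(1).
\]
This obeys the rules of the game. Indeed, $M_1$ is a function of $X_1$, and $M_i$ is
obtained from $M_{i-1}$ by reading part~(B) of motif $i-1$ and part~(A) of motif $i$, both
determined by $(W_{<i},X_i)$. Likewise $\pi_i^t(b)$ is determined by $(W_{\le i},Z_{>i})$:
resume the $t$-run from $M_i$ to the end of the body, with $b$ in place of $D_i$, and
average over all values of $D_{>i}$ allowed by $Y_{>i}$.

\emph{Mistakes with $Y_i=1$.} Fix a value of $F_i$ with $Y_i=1$, so that $w=w^{i,0}$.
Summing~\eqref{eq:factor} over the accepting summaries $t$ with
$\pi_i^t(0)\le2\pi_i^t(1)$ gives
\[
\Pr(G_i^T=0\text{ and $w$ is accepted}\mid F_i)\le2\Pr(w^{i,1}\text{ is accepted}\mid F_i).
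\]
Together with~\eqref{eq:coins}, this yields $\sum_i\Pr(Y_i=1,\,G_i^T=0)\le2\eps n$.

\emph{Mistakes with $Y_i=0$.} Fix $X_1,K_1,\dots,X_n,K_n$. The string
$V=(D_i)_{i:\,Y_i=0}$ is then uniform, and it determines $T$. When $Y_i=0$, Bayes' rule
and~\eqref{eq:factor} give
\[
\Pr(D_i=1\mid F_i,T)=\frac{\pi_i^T(1)}{\pi_i^T(0)+\pi_i^T(1)},
\]
which is less than $1/3$ if $G_i^T=1$. So each such mistake occurs at a biased index of
$V$. Fact~\ref{fact:bias}, applied to $V$ and $T$, yields
$\sum_i\Pr(Y_i=0,\,G_i^T=1)\le13\cdot2ps$.
\end{proof}

\section{Bidirectional streaming algorithm for \PQ}\label{sec:algo}

The input now has no timestamps, and values may repeat. We surround it with two
\emph{sentinels} $w[0]=w[N+1]=\ext(-1)$. They are not counted in $Q$, so that
$Q(-1)=Q(0)=0$ and $Q(N+1)=Q(N)$.

When the reading head is between $w[t]$ and $w[t+1]$, we call $Q(t)$ the \emph{current
counts} and write them simply $Q_a$. The \emph{sign} $\sigma$ of a letter is $+1$ for an
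insertion and $-1$ for an extraction when reading from left to right, and the opposite when
reading from right to left. In both directions, crossing a letter of value $a\ge0$ adds
$\sigma$ to $Q_a$.

\subsection{Scanning one interval}

Algorithm~\ref{alg:scan} reads an interval of positions in either direction. It keeps the
least value $m$ extracted so far, a hashcode $h$ for the values above $m$, and a counter
$\delta$ for the value $m$ itself. For now, $h$ is an integer polynomial in a formal
variable $\alpha$. By convention the head crosses the letter during lines 5 and 6, after
the checks.

\begin{lstlisting}[caption={Scan of an interval},label=alg:scan]
$m\gets U+1$; $h\gets 0$; $\delta\gets 0$
For each letter $v$ in turn, with value $a$ and sign $\sigma$
    If $v=\ext(a)$ and $a\le m$: Check($h=0$)
    If $v=\ext(a)$ and $a<m$: Check($\delta=0$); $m\gets a$
    If $a>m$: $h\gets h+\sigma\alpha^a$
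    If $a=m$: $\delta\gets\max(0,\delta+\sigma)$
\end{lstlisting}

\begin{lemma}\label{lem:complete}
If $w\in\PQ(U)$, then every scan passes all its checks.
\end{lemma}
\begin{proof}
All counts are nonnegative. Setting $Q_{U+1}=0$, we show the invariant
\[
h=\sum_{b>m}Q_b\,\alpha^b,\qquad\text{and}\qquad 0\le\delta\le Q_m\ \text{ if }m\ge0 .
\]
It holds initially, and lines 5 and 6 preserve it. On both sides of a letter $\ext(a)$,
sentinel or not, $Q_b=0$ for all $b>a$. So $h=0$ if $a\le m$, and also $\delta=0$ if $a<m$.
Hence the checks succeed, and the invariant still holds after $m\gets a$.
\end{proof}

Conversely, a successful scan relates the counts at an extraction to those at a smaller one.

\begin{lemma}\label{lem:sound}
Suppose that a scan passes all its checks. Suppose that it reads $w[t]=\ext(a)$, and that
the first extraction of a value less than $a$ that it reads, say $w[t']$, comes later in
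the scan. Then $Q_a(t)\ge Q_a(t')$, and $Q_b(t)=Q_b(t')$ for all $b>a$.
\end{lemma}
\begin{proof}
We have $m=a$ from the end of line 4 on $w[t]$ until the checks on $w[t']$. During this
period $h$ increases by $\sum_{b>a}(Q_b(t')-Q_b(t))\,\alpha^b$. Line 3 checks that $h=0$ at
both letters, so this polynomial is zero.

During the same period $\delta-Q_a$ never decreases, by line 6. When the head is just to
the right of $w[t]$, which happens within the period in either direction, it is at least
$-Q_a(t)$. At the end it equals $-Q_a(t')$, because line 4 checks that $\delta=0$. Hence
$-Q_a(t)\le-Q_a(t')$.
\end{proof}

\subsection{The two passes}

For $0\le j\le\lceil\log(N+2)\rceil$, the \emph{blocks of level $j$} are the nonempty sets
$[k2^j,(k+1)2^j-1]\cap[0,N+1]$, for integers $k$. The algorithm is the following:
\begin{quote}
Scan every block in both directions, and accept if no check fails.
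\end{quote}

\begin{proof}[Proof of Theorem~\ref{main2}]
Words of $\PQ(U)$ are accepted by Lemma~\ref{lem:complete}. Conversely, suppose that no
check fails. The top block is $[0,N+1]$. Its left-to-right scan has $m=-1$ from the first
sentinel on, so line 3 at the second sentinel gives $Q(N)=0$. Thus $Q$ vanishes at both
sentinels.

We prove~\eqref{eq:legal} for each extraction $w[t]=\ext(a)$ by induction on $a\ge0$. Take
the block of least level that contains both $t$ and an extraction of a value less than $a$.
It exists thanks to the sentinels. It is the union of two blocks of the level below, and
the one containing $t$ has no extraction of a value less than $a$. Lemma~\ref{lem:sound}
therefore applies to the scan that starts on that side. The letter $w[t']$ of the lemma is
either a sentinel or covered by the induction hypothesis. In both cases $Q_b(t')=0$ for all
$b\ge a$, and the lemma gives~\eqref{eq:legal} at $t$. Hence $w\in\PQ(U)$.

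It remains to make $h$ short. Round $c$ up to an integer and, as in~\cite{fm13}, fix a
prime in advance, here $q$ with $(U+1)N^{c+1}<q\le2(U+1)N^{c+1}$. Draw $\alpha$ uniformly
modulo $q$, and store only the value of $h$ modulo $q$. The registers $m$ and $\delta$, and
the times of the checks, do not depend on $\alpha$. Words of $\PQ(U)$ are still always
accepted. For any other word, fix one check that fails in the formal computation. If it is
a check on $\delta$, it still fails. Otherwise it concerns a nonzero polynomial of degree at
most $U$, whose coefficients have absolute value at most $N<q$. This polynomial vanishes at
$\alpha$ modulo $q$ with probability at most $U/q\le N^{-c}$.

Blocks of the same level are disjoint, so each pass runs only one scan per level at a time.
There are $\Order(\log N)$ levels, and a scan takes $\Order(\log U+\log N)$ bits and time
$\polylog(N,U)$ per letter.
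\end{proof}

\begin{thebibliography}{99}

\bibitem{aar05} S.~Aaronson. Limitations of quantum advice and one-way communication.
\emph{Theory of Computing}, 1, 2005.

\bibitem{antv02} A.~Ambainis, A.~Nayak, A.~Ta-Shma, and U.~Vazirani. Dense quantum coding
and quantum finite automata. \emph{Journal of the ACM}, 49(4), 2002.

\bibitem{bjks04} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar. An information
statistics approach to data stream and communication complexity. \emph{Journal of Computer
and System Sciences}, 68(4), 2004.

\bibitem{begkn94} M.~Blum, W.~Evans, P.~Gemmell, S.~Kannan, and M.~Naor. Checking the
correctness of memories. \emph{Algorithmica}, 12, 1994.

\bibitem{bssw98} B.~Bollig, M.~Sauerhoff, D.~Sieling, and I.~Wegener. Hierarchy theorems
for $k$OBDDs and $k$IBDDs. \emph{Theoretical Computer Science}, 205, 1998.

\bibitem{cckm13} A.~Chakrabarti, G.~Cormode, R.~Kondapally, and A.~McGregor. Information
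cost tradeoffs for augmented index and streaming language recognition. \emph{SIAM Journal
on Computing}, 42(1), 2013. arXiv:1004.3304.

\bibitem{ckm07} M.~Chu, S.~Kannan, and A.~McGregor. Checking and spot-checking the
correctness of priority queues. In \emph{Proc.\ ICALP}, 2007.

\bibitem{fm13} N.~Fran\c{c}ois and F.~Magniez. Streaming complexity of checking priority
queues. In \emph{Proc.\ STACS}, 2013. Our references are to the version arXiv:1209.4971.

\bibitem{jn14} R.~Jain and A.~Nayak. The space complexity of recognizing well-parenthesized
expressions in the streaming model: the Index function revisited. arXiv:1004.3165, 2010,
revised 2014.

\bibitem{mmn10} F.~Magniez, C.~Mathieu, and A.~Nayak. Recognizing well-parenthesized
expressions in the streaming model. In \emph{Proc.\ STOC}, 2010. arXiv:0911.3291.

\bibitem{mnsw98} P.~B. Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson. On data structures
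and asymmetric communication complexity. \emph{Journal of Computer and System Sciences},
57(1), 1998.

\bibitem{raz92} A.~A. Razborov. On the distributional complexity of disjointness.
\emph{Theoretical Computer Science}, 106(2), 1992.

\end{thebibliography}

\appendix

\section{A remark on the three-player bound}\label{app}

This remark is not used above. It explains why we do not reduce to a single motif.
In~\cite{fm13}, a motif is shared among players who speak in the cyclic order
$A\to B\to C\to A$. In our notation, $B$ knows $D$, $C$ knows $Y=X[K]$, and the goal is to
compute $Y\wedge D$. Let $\Pi_B$ and $\Pi_C$ be the messages sent by $B$ and $C$. The last
lemma of Section~3.2 of~\cite{fm13} asserts that a bounded-error protocol either
communicates $\Omega(n)$ bits, or makes one of the mutual informations
$\mathrm{I}(D:\Pi_B\mid X,K)$ and $\mathrm{I}(K,D:\Pi_C\mid X)$ at least a positive constant
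under $\mu_0$.

With private coins, which that model allows, the statement needs a further hypothesis. Let
$C$ send a private random bit $R$ to $B$ by way of $A$. Player $B$ replies with $D\oplus R$,
and $C$ announces $Y\wedge D$. This protocol uses four bits and never errs. Both
informations are zero, since $D\oplus R$ and $R$ are each independent of the input and the
output is always $0$ under $\mu_0$. Theorem~\ref{main1} itself is unaffected, as
Section~\ref{sec:lb} shows.

\end{document}
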